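\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\LTer}{\mathrm{LTer}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\din}{\partial^{\mathrm{in}}}
\newcommand{\dout}{\partial^{\mathrm{out}}}

\title{A short proof of the Monk and Pieri rules for forest polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05}

\begin{document}

\begin{abstract}
Bai, Li and Wang expressed the Monk rule for double forest polynomials and the Pieri rules for forest polynomials through Tamari moves. We give a short elementary proof of these rules. Coefficients in the forest basis are extracted by a product of ordinary divided differences, one for each internal node. To each node we attach a linear form that deletes its factor or turns it into a transposition. A Tamari move then becomes a one-line identity, and the rules follow by induction on the depth of a node.
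\end{abstract}

\maketitle

\section{Introduction}

The formulas of Monk~\cite{Monk} and Pieri~\cite{Sottile} multiply a Schubert polynomial by $x_1+\cdots+x_i$, or by a complete or elementary symmetric polynomial, using covers and labelled chains in Bruhat order. When symmetry is weakened to quasisymmetry, the role of the Schubert polynomials passes to the forest polynomials $\fP_F(\bx)$ of Nadeau and Tewari~\cite{NT}. They have a divided difference calculus, due to Nadeau, Spink and Tewari~\cite{NST}. Bergeron, Gagnon, Nadeau, Spink and Tewari constructed their equivariant deformations $\fP_F(\bx;\bt)$ in~\cite{BGNST} and the underlying variety in~\cite{BGNSTQF}.

Positive rules for arbitrary products of forest polynomials appear in~\cite{NT,Samuel}, and a Graham-positive algorithm for the double case in~\cite{BGNST}. The product $(x_1+\cdots+x_i)\fP_F(\bx)$ is multiplicity-free by \cite[Theorem~7.4]{NST}, and Bansal~\cite{Bansal} described its terms by word insertion. Bai, Li and Wang~\cite[Theorems~1.1--1.3]{BLW} obtained the following explicit rules, which we reprove. Their relations $\lessdot_i$ and $\prec_i$ are recalled in Subsection~\ref{sub:moves}. Throughout, $F$ is an indexed forest and $i\geq1$.

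\begin{theorem}[Monk rule]\label{thm:monk}
We have
\[
(x_1+\cdots+x_i)\,\fP_F(\bx)=\sum_{F\lessdot_i G}\fP_G(\bx).
\]
\end{theorem}

\begin{theorem}[Pieri rule]\label{thm:pieri}
Consider the chains $F=F_0\lessdot_i F_1\lessdot_i\cdots\lessdot_i F_r$, and let $[a_k,b_k)$ be the interval of $F_{k-1}\lessdot_i F_k$. Summing over the chains that satisfy the indicated inequalities,
\begin{align*}
h_r(x_1,\dots,x_i)\,\fP_F(\bx)&=\sum_{a_1\leq\cdots\leq a_r}\fP_{F_r}(\bx)=\sum_{b_1<\cdots<b_r}\fP_{F_r}(\bx),\\
e_r(x_1,\dots,x_i)\,\fP_F(\bx)&=\sum_{a_1>\cdots>a_r}\fP_{F_r}(\bx)=\sum_{b_1\geq\cdots\geq b_r}\fP_{F_r}(\bx).
\end{align*}
\end{theorem}

\begin{theorem}[Equivariant Monk rule]\label{thm:emonk}
Let $\sigma_i=\fS_{s_i}(\bx;\bt)=\sum_{k\leq i}(x_k-t_k)$. Then
\[
\sigma_i\,\fP_F(\bx;\bt)=\sum_{k\leq i}(t_{w_F(k)}-t_k)\,\fP_F(\bx;\bt)
+\sum_{F\prec_i G}\wt_{F,G}\,\fP_G(\bx;\bt)+\sum_{F\lessdot_i G}\fP_G(\bx;\bt),
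\]
and each $\wt_{F,G}$ is a positive root $t_q-t_p$, $p<q$.
\end{theorem}

The proof of Theorem~\ref{thm:emonk} in~\cite{BLW} starts from localization and the Bruhat order on noncrossing partitions. It straightens $\star$-products of operators, determines which terms vanish, indexes the others by admissible sequences, and finally translates these into Tamari moves. The Pieri rule then needs a separate comparison with the trimming operators.

Our argument needs none of these steps. It writes $\sigma_i$ as a constant plus a sum of linear forms $D_v$, one for each node $v$ above the leaves $i$ and $i+1$. The forms are chosen so that multiplying by $D_v$ undoes exactly one Tamari move, or one join if $v$ is a root. The resulting recursion is the definition of $\lessdot$ and $\prec$ read backwards. Grouping the same forms by an endpoint gives the Pieri rule. The only result that we quote is that double forest polynomials exist and form a basis.

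Several ingredients have precedents. Extracting coefficients and applying the Leibniz rule is the classical route to Monk's formula~\cite{Macdonald}, and is used for forests in~\cite{NST,BGNST,BLW}. Our functional $\langle G,\cdot\rangle$ is the functional $[\ev\star E_G]$ of~\cite{BGNST} in other coordinates, and Lemma~\ref{lem:move} corresponds to the two monomial relations among the straightening rules of that paper. The forms $\alpha_v,\beta_v$ below are suggested by the two sections of each $\mathbb{P}^1$-bundle in the Bott manifolds of~\cite{BGNSTQF}, where transpositions are also attached to nodes. The operators $L_a,B_b$ of Subsection~\ref{sub:pieri}, their generating products, and the inversion that ends the proof are taken from~\cite{BLW}. That paper also contains an independent insertion algorithm for slide polynomials, which we do not discuss.

Section~\ref{sec:prelim} fixes notation and recalls the Tamari moves. Section~\ref{sec:dd} introduces the divided differences and the linear forms. Section~\ref{sec:rules} proves the three theorems.

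\section{Preliminaries}\label{sec:prelim}

This section collects the definitions needed to read the theorems, and one elementary lemma about them.

\subsection{Indexed forests}

\begin{definition}
An \textbf{indexed forest} is a sequence of plane binary trees, its \textbf{components}, all but finitely many of which are single leaves. Its leaves are numbered $1,2,\dots$ from left to right. A \textbf{vertex} is a leaf or a \textbf{node}, and a node $v$ has two children $v_L,v_R$. The forest without nodes is $\varnothing$. The leaves below a vertex $v$ form an interval $[\rho(v),\kappa(v)]$. For a node $v$ we put
\[
\gamma(v)=\kappa(v_L),\qquad I(v)=[\rho(v),\kappa(v)).
\]
\end{definition}

Our $\kappa$ is written $\rho+\eta$ in~\cite{BLW}. A vertex counts among its own ancestors and descendants. A \textbf{subtree} consists of all descendants of a vertex, and retains the numbers of its leaves. The tree whose root has left subtree $A$ and right subtree $B$ is $A\vee B$.

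\begin{definition}\label{def:w}
In $F$, cut the edge from $v$ to $v_L$ for every node $v$ that is a right child. The leaves of each connected piece form a block $b_0<\cdots<b_m$. The permutation $w_F$ acts on this block by $b_0\mapsto b_m$ and $b_j\mapsto b_{j-1}$ for $j\geq1$.
\end{definition}

\subsection{Double forest polynomials}

Write $j\in\LTer(F)$ if the leaves $j$ and $j+1$ have the same parent. In that case $F/j$ is obtained by deleting these two leaves and renumbering. Let $\hat\bx_j$ and $\hat\bt_j$ be the alphabets $\bx$ and $\bt$ with the $j$th letter omitted. For $f\in\Z[\bt][\bx]$, put
\[
E_jf=\frac{f(x_1,\dots,x_{j-1},x_j,t_j,x_{j+1},\dots)-f(x_1,\dots,x_{j-1},t_j,x_j,x_{j+1},\dots)}{x_j-t_j}.
\]

\begin{theorem}[{\cite[Theorems~A and~10.10]{BGNST}}]\label{thm:basis}
There is a unique family of polynomials $\fP_F(\bx;\bt)$ with $\fP_F(\bt;\bt)=\mathbf{1}_{F=\varnothing}$ and
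\[
E_j\fP_F(\bx;\bt)=\begin{cases}\fP_{F/j}(\bx;\hat\bt_j)&j\in\LTer(F),\\0&j\notin\LTer(F).\end{cases}
\]
It is a $\Z[\bt]$-basis of $\Z[\bt][\bx]$.
\end{theorem}

These are the \textbf{double forest polynomials}. The \textbf{forest polynomials} are $\fP_F(\bx)=\fP_F(\bx;0)$.

\subsection{Tamari moves}\label{sub:moves}

\begin{definition}\label{def:move}
A \textbf{left move} at a node $u$ replaces the subtree $(A\vee B)\vee C$ rooted at $u$ by $A\vee(B\vee C)$, and makes the root of $B\vee C$ \textbf{active}. A \textbf{right move} at $u$ replaces $A\vee(B\vee C)$ by $(A\vee B)\vee C$, and makes the root of $A\vee B$ active.

For any node $u$, let $p$ be its highest ancestor with $\rho(p)=\rho(u)$, and let $q$ be its highest ancestor with $\kappa(q)=\kappa(u)$. Put
\[
\wt_L(u)=\begin{cases}t_{\kappa(p)}-t_{\gamma(u)}&p\text{ is a root},\\ t_{\gamma(p)}-t_{\gamma(u)}&p\text{ is a right child},\end{cases}
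\qquad\qquad
\wt_R(u)=t_{\gamma(u)}-t_{\gamma(q)}.
\]
Computed before the move, these are the \textbf{weights} of the left and the right move at $u$.
\end{definition}

If $u$ is a right child, then $\wt_L(u)=0$ and $\wt_R(u)$ is a positive root. Otherwise $\wt_R(u)=0$ and $\wt_L(u)$ is a positive root.

\begin{definition}\label{def:path}
A \textbf{path} from $F$ consists of an opening followed by any number of steps, possibly none.
\begin{enumerate}
\item The \textbf{opening} is either a move of nonzero weight at any node of $F$, or a \textbf{join}. A join replaces two consecutive components $A,B$ by $A\vee B$, makes the new root active, and has weight $1$.
\item If $v$ is the current active node, a \textbf{step} is a left move at a descendant $u$ of $v$ with $\rho(u)=\rho(v)$, or a right move at a descendant $u$ of $v$ with $\kappa(u)=\kappa(v)$.
\end{enumerate}
The weight of a path is the weight of its opening. Suppose that a path ends at $(G,v)$, that is, at the forest $G$ with active node $v$. We write $F\lessdot G$ if it opens with a join. We write $F\prec G$ if it opens with a move, and then $\wt_{F,G}$ is its weight. In both cases the \textbf{interval} of the relation is $I(v)$. We write $F\lessdot_iG$ or $F\prec_iG$ if moreover $i\in I(v)$.
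\end{definition}

These are the relations, intervals and weights of \cite[Section~4]{BLW}. The next lemma shows in particular that intervals and weights are well defined.

\begin{lemma}\label{lem:path}
Suppose that a path leads from $F$ to $(G,v)$.
\begin{enumerate}
\item The subtrees of $G$ rooted at $v_L$ and $v_R$ are subtrees of $F$.
\item We have $F\neq G$, and the path is determined by $F$ and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds after the opening. It persists because the trees $A,B,C$ in a step are rooted at proper descendants of the previous active node.

(2) Moves preserve the leaf sets of the components. Thus $F$ and $G$ show whether the opening is a join, and which components it joins. Now take a nonempty sequence of moves from a forest $H$ to $G$, all but the first being steps, and let the first be made at $u$. The later moves only rearrange the subtree at one child of $u$. Hence $H$ and $G$ agree outside the subtree with leaves $[\rho(u),\kappa(u)]$. At the root of this subtree, $\gamma$ has decreased if the first move is a left move, and increased otherwise. So $H\neq G$, and comparing $H$ with $G$ from the roots downwards reveals the first move. Induction on the number of moves finishes the proof.
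\end{proof}

\section{The divided differences of a forest}\label{sec:dd}

This section describes the basis dual to the double forest polynomials, and its behaviour under multiplication by certain linear forms.

\subsection{Coefficient extraction}

Let $s_{bc}$ exchange $x_b$ and $x_c$, let $\partial_{bc}f=(f-s_{bc}f)/(x_b-x_c)$, and let $\ev$ set $x_k=t_k$ for all $k$. Recall that $\partial_{bc}$ commutes with multiplication by polynomials fixed by $s_{bc}$.

\begin{definition}
For a node $v$ of $G$, put $s_v=s_{\gamma(v)\kappa(v)}$ and $\partial_v=\partial_{\gamma(v)\kappa(v)}$. Let $\partial_G$ be the product of all the $\partial_v$, in which each node acts after its proper descendants. Define
\[
\langle G,f\rangle=\ev\partial_Gf\in\Z[\bt].
\]
\end{definition}

Incomparable nodes involve disjoint variables, so $\partial_G$ does not depend on the order chosen. In particular, for any node $v$ we can write
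\[
\partial_G=\dout_v\,\partial_v\,\din_v,
\]
where $\din_v$ collects the proper descendants of $v$ and $\dout_v$ collects the nodes outside the subtree at $v$. Every index occurring in $\dout_v$ is the last leaf of a vertex that is either an ancestor of $v$ or shares no leaf with $v$. Such an index is not in $I(v)$. Hence
\begin{equation}\label{eq:out}
\ev\dout_vg=\ev\dout_v\bigl(g|_{x_k=t_k\text{ for }k\in I(v)}\bigr)\qquad\text{for all }g.
\end{equation}

\begin{lemma}\label{lem:dual}
The coefficient of $\fP_G(\bx;\bt)$ in $f$ is $\langle G,f\rangle$.
\end{lemma}

\begin{proof}
We show $\langle G,\fP_F\rangle=\mathbf{1}_{F=G}$ by induction on the number of nodes of $G$. The case $G=\varnothing$ is part of Theorem~\ref{thm:basis}. Otherwise let $v$ be a node of $G$ whose children are leaves $j$ and $j+1$. By \eqref{eq:out},
\[
\langle G,\fP_F\rangle=\ev\dout_v\bigl((\partial_{j,j+1}\fP_F)|_{x_j=t_j}\bigr).
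\]
The inner polynomial is $E_j\fP_F$ written in the alphabet $\hat\bx_j$. So it equals $\fP_{F/j}(\hat\bx_j;\hat\bt_j)$ if $j\in\LTer(F)$, and $0$ otherwise. The operator $\dout_v$ is $\partial_{G/j}$ written in the same alphabet, so the induction hypothesis applies.
\end{proof}

When the forest $G$ is understood, write $g\equiv g'$ if $\langle G,gf\rangle=\langle G,g'f\rangle$ for all $f$. Such congruences can be added and multiplied. Let $n$ be $0$ or the last leaf of a component of $G$. A symmetric polynomial $g$ in $x_1,\dots,x_n$ commutes with every $\partial_v$, so
\begin{equation}\label{eq:sym}
g\equiv\ev g,\qquad\text{and in particular}\qquad\sigma_n\equiv0.
\end{equation}

\subsection{The linear forms}

\begin{definition}
For a node $v$, put
\[
\alpha_v=\sigma_{\gamma(v)}-\sigma_{\rho(v)-1},\qquad
\beta_v=\sigma_{\gamma(v)}-\sigma_{\kappa(v)}+t_{\gamma(v)}-t_{\kappa(v)}.
\]
Let $D_v=\alpha_v$ if $v$ is a right child, and $D_v=\beta_v$ otherwise.
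\end{definition}

\begin{lemma}\label{lem:replace}
Multiplying $f$ by $\alpha_v$ has the same effect on $\ev\partial_Gf$ as replacing the factor $\partial_v$ by $s_v$. Multiplying $f$ by $\beta_v$ has the same effect as deleting this factor.
\end{lemma}

\begin{proof}
Each of the two forms is symmetric in the variables below $v_L$ and in those below $v_R$, so it commutes with $\din_v$. Since $\partial_v$ sends both forms to $1$, the Leibniz rule gives
\[
\partial_v(\alpha_vg)=s_vg+\alpha_v\,\partial_vg,\qquad
\partial_v(\beta_vg)=g+(s_v\beta_v)\,\partial_vg.
\]
Here $\alpha_v=\sum_{k=\rho(v)}^{\gamma(v)}(x_k-t_k)$ and $s_v\beta_v=-\sum_{k=\gamma(v)}^{\kappa(v)-1}(x_k-t_k)$. By \eqref{eq:out}, the last term of each identity is killed by $\ev\dout_v$.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose that a move at the node $u$ of $H$ produces $G$, with active node $v$. Then
\[
\langle G,D_vf\rangle=\begin{cases}\langle H,\alpha_uf\rangle&\text{for a left move},\\ \langle H,\beta_uf\rangle&\text{for a right move}.\end{cases}
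\]
\end{lemma}

\begin{proof}
Let $a,b,c$ be the last leaves of the trees $A,B,C$ in the move. The two nodes involved contribute the consecutive factors $\partial_{bc}\partial_{ab}$ in $(A\vee B)\vee C$, and $\partial_{ac}\partial_{bc}$ in $A\vee(B\vee C)$. All other factors of $\partial_G$ and $\partial_H$ agree. Apply Lemma~\ref{lem:replace} to both sides. For a left move $D_v=\alpha_v$, and the claim reduces to $\partial_{ac}s_{bc}=s_{bc}\partial_{ab}$. For a right move $D_v=\beta_v$, and the single factor $\partial_{bc}$ remains on each side.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $u$ be a node of $G$. With $v$ ranging over the ancestors of $u$ in (1) and (2), and over all nodes of $G$ in (3), we have
\begin{enumerate}
\item $\alpha_u\equiv\wt_L(u)+\sum_{\rho(v)=\rho(u)}D_v$;
\item $\beta_u\equiv\wt_R(u)+\sum_{\kappa(v)=\kappa(u)}D_v$.
\end{enumerate}
Moreover, for every forest $G$ and every $i\geq1$,
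\begin{enumerate}
\item[(3)] $\sigma_i\equiv\sum_{k\leq i}(t_{w_G(k)}-t_k)+\sum_{i\in I(v)}D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is a right child, put $\pi(v)=\rho(v)-1$ and $c_v=0$. Otherwise put $\pi(v)=\kappa(v)$ and $c_v=t_{\kappa(v)}-t_{\gamma(v)}$. In both cases $\sigma_{\gamma(v)}-\sigma_{\pi(v)}=c_v+D_v$, and $\pi(v)$ is the value of $\gamma$ at the parent of $v$, if there is one. Summing over the nodes $v$ from $u$ up to an ancestor $p$ gives
\begin{equation}\label{eq:tele}
\sigma_{\gamma(u)}-\sigma_{\pi(p)}=\sum_vc_v+\sum_vD_v.
\end{equation}

(1) Take the highest $p$ with $\rho(p)=\rho(u)$. The nodes $v\neq p$ in the sum are left children, so $\sum c_v$ telescopes to $\wt_L(u)$. If $p$ is a right child, then $\pi(p)=\rho(u)-1$. If $p$ is a root, then $\sigma_{\pi(p)}\equiv0\equiv\sigma_{\rho(u)-1}$ by \eqref{eq:sym}. Either way the left side of \eqref{eq:tele} is congruent to $\alpha_u$.

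(2) Take the highest $p$ with $\kappa(p)=\kappa(u)$. It is the only node in the sum that is not a right child. So $\pi(p)=\kappa(u)$ and $\sum c_v=t_{\kappa(u)}-t_{\gamma(p)}$. Add $t_{\gamma(u)}-t_{\kappa(u)}$ to both sides of \eqref{eq:tele}.

(3) We first claim that $\sigma_i\equiv\sum_{i\in I(v)}(c_v+D_v)$. If $i$ is the last leaf of a component, the sum is empty and this is \eqref{eq:sym}. Otherwise the nodes with $i\in I(v)$ are the ancestors of the node $u$ with $\gamma(u)=i$, and we apply \eqref{eq:tele} with $p$ a root.

It remains to check that $\sum_{i\in I(v)}c_v=\sum_{k\leq i}(t_{w_G(k)}-t_k)$. We do this for each piece in Definition~\ref{def:w}. Let $p_0,\dots,p_m$ be the vertices from the leftmost leaf of the piece up to its top. Its block consists of the leaves $b_j=\kappa(p_j)$. Its nodes that are not right children are $p_1,\dots,p_m$, and they have $I(p_j)=[b_0,b_j)$ and $c_{p_j}=t_{b_j}-t_{b_{j-1}}$. If $i<b_0$, the piece contributes $0$ to both sums. Otherwise it contributes $t_{b_m}-t_{b_s}$ to both, where $b_s$ is the largest element of the block not exceeding $i$.
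\end{proof}

\section{The Monk and Pieri rules}\label{sec:rules}

This section shows that $D_v$ counts the paths ending at $v$, and deduces the three theorems.

\subsection{The equivariant Monk rule}

\begin{proposition}\label{prop:main}
For every node $v$ of $G$ and every polynomial $f$,
\[
\langle G,D_vf\rangle=\sum_P\wt(P)\,\langle F_P,f\rangle,
\]
where $P$ runs over the paths ending at $(G,v)$, and $F_P$ is the forest at which $P$ starts.
\end{proposition}

\begin{proof}
We use induction on the depth of $v$. Suppose that $v$ is a root. No move makes a root active, so the only path is the join starting from the forest $F$ obtained by deleting $v$. Lemma~\ref{lem:replace} gives $\langle G,\beta_vf\rangle=\langle F,f\rangle$, as required.

Suppose that $v$ is a right child. Exactly one move produces $(G,v)$, and it is a left move, say at the node $u$ of $H$. By Lemmas~\ref{lem:move} and~\ref{lem:sum}(1),
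\[
\langle G,D_vf\rangle=\langle H,\alpha_uf\rangle=\wt_L(u)\,\langle H,f\rangle+\sum_{v'}\langle H,D_{v'}f\rangle,
\]
where $v'$ runs over the ancestors of $u$ with $\rho(v')=\rho(u)$. The first term accounts for the path whose opening is this move, and it is zero if there is no such path. The nodes $v'$ are exactly the active nodes of $H$ from which this move is a step. They have smaller depth than $v$, so by induction the sum accounts for all other paths.

If $v$ is a left child, the same argument applies with a right move, $\beta_u$, and Lemma~\ref{lem:sum}(2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:emonk} and~\ref{thm:monk}]
By Lemmas~\ref{lem:dual} and~\ref{lem:sum}(3), the coefficient of $\fP_G$ in $\sigma_i\fP_F$ is
\[
\mathbf{1}_{F=G}\sum_{k\leq i}(t_{w_F(k)}-t_k)+\sum_{i\in I(v)}\langle G,D_v\fP_F\rangle.
\]
By Proposition~\ref{prop:main}, the last sum is the total weight of the paths from $F$ to $G$ whose interval contains $i$. Lemma~\ref{lem:path}(2) allows at most one such path. So this sum is $1$ if $F\lessdot_iG$, it is the positive root $\wt_{F,G}$ if $F\prec_iG$, and it is $0$ otherwise. This proves Theorem~\ref{thm:emonk}, and setting $\bt=0$ gives Theorem~\ref{thm:monk}.
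\end{proof}

\begin{example}
Let $G=1\vee(2\vee3)$ and $H=(1\vee2)\vee3$, where we omit trivial components. Let $r$ be the root of $G$, let $v=r_R$, and let $u$ be the root of $H$. In $G$ we have $\sigma_2\equiv(t_3-t_1)+D_r+D_v$. Also $\langle G,D_vf\rangle=(t_3-t_2)\langle H,f\rangle+\langle H,D_uf\rangle$. Deleting the roots $r$ and $u$, we find
\[
\langle G,\sigma_2f\rangle=(t_3-t_1)\langle G,f\rangle+\langle2\vee3,f\rangle+(t_3-t_2)\langle H,f\rangle+\langle1\vee2,f\rangle.
\]
\end{example}

\subsection{The ordinary Pieri rule}\label{sub:pieri}

From now on $\bt=0$ and $i$ is fixed. All the identities above specialize, and only paths that open with a join have nonzero weight. Each $F$ has finitely many covers $F\lessdot_iG$, since the joined tree must contain the leaves $i$ and $i+1$.

\begin{definition}
For $a\leq i<b$, define linear operators $L_a$ and $B_b$ on $\Z[\bx]$ as follows. The polynomial $L_a\fP_F$ is the sum of the $\fP_G$ over the covers $F\lessdot_iG$ whose interval has left endpoint $a$. The polynomial $B_b\fP_F$ is the sum over those with right endpoint $b$.

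The \textbf{left parts} of $G$ are its maximal subtrees with all leaves at most $i$. Its \textbf{right parts} are its maximal subtrees with all leaves greater than $i$. Let $y_a^G$ be the sum of the variables of the left part with first leaf $a$. Let $\bar y_b^G$ be minus the sum of the variables of the right part with last leaf $b$. Each is $0$ if there is no such part.
\end{definition}

\begin{lemma}\label{lem:parts}
Let $a\leq i<b$.
\begin{enumerate}
\item We have $\langle G,L_af\rangle=\langle G,y_a^Gf\rangle$ and $\langle G,B_bf\rangle=\langle G,\bar y_b^Gf\rangle$.
\item If $F\lessdot_iG$ has interval $[a,b)$, then $y_k^F=y_k^G$ for $a<k\leq i$, and $\bar y_k^F=\bar y_k^G$ for $i<k<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:main} and Lemma~\ref{lem:path}(2), $\langle G,L_af\rangle=\sum_v\langle G,D_vf\rangle$, summed over the nodes with $\rho(v)=a$ and $\kappa(v)>i$. If there are such nodes, let $u$ be the lowest. Then $u_L$ is the root of the left part with first leaf $a$, and $\sum_vD_v\equiv\alpha_u=y_a^G$ by Lemma~\ref{lem:sum}(1). If there are none, then a left part with first leaf $a$ can only be a whole component, so $y_a^G\equiv0$ by \eqref{eq:sym}.

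For $B_b$, use the nodes with $\kappa(v)=b$ and $\rho(v)\leq i$ in the same way. The lowest such node $u$ has $\beta_u=\bar y_b^G$, and Lemma~\ref{lem:sum}(2) applies.

(2) Let $S,S'$ be the subtrees at the children of the final active node. Together they have leaves $[a,b]$, and both occur in $F$ by Lemma~\ref{lem:path}(1). Take a left part of $F$ or $G$ with first leaf in $(a,i]$, or a right part with last leaf in $(i,b)$. It meets $[a,b]$ but contains neither $a$ nor $b$, so it is a proper subtree of $S$ or $S'$. Thus the subtree at its parent is common to $F$ and $G$, and it is a part of both forests.
\end{proof}

\begin{proposition}\label{prop:gen}
As operators on $\Z[\bx][[z]]$,
\begin{align}
(1+zL_1)(1+zL_2)\cdots(1+zL_i)&=\prod_{k\leq i}(1+zx_k),\label{eq:E}\\
\cdots(1+zB_{i+2})(1+zB_{i+1})&=\prod_{k\leq i}(1-zx_k)^{-1}.\label{eq:H}
\end{align}
\end{proposition}

\begin{proof}
We claim that, for $a_1>\cdots>a_r$,
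\[
\langle G,L_{a_r}\cdots L_{a_1}f\rangle=\langle G,y^G_{a_r}\cdots y^G_{a_1}f\rangle.
\]
The left side is the sum of $\langle F,L_{a_{r-1}}\cdots L_{a_1}f\rangle$ over the covers $F\lessdot_iG$ with left endpoint $a_r$. By induction and Lemma~\ref{lem:parts}(2), each summand equals $\langle F,g\rangle$, where $g=y^G_{a_{r-1}}\cdots y^G_{a_1}f$ does not depend on $F$. The sum is therefore $\langle G,L_{a_r}g\rangle=\langle G,y^G_{a_r}g\rangle$, which proves the claim. The same induction gives $\langle G,B_{b_r}\cdots B_{b_1}f\rangle=\langle G,\bar y^G_{b_r}\cdots\bar y^G_{b_1}f\rangle$ for $b_1<\cdots<b_r$.

Next let $v$ be a node of $G$ with leaves $[a,c]$, and let $m\geq2$. The polynomial $e_m(x_a,\dots,x_c)$ commutes with $\partial_v\din_v$ and vanishes at $x_a=\cdots=x_{c-1}=0$. By \eqref{eq:out} it is congruent to $0$. Hence for every subtree of $G$ with leaves $[a,c]$,
\[
1\pm z(x_a+\cdots+x_c)\equiv\prod_{k=a}^c(1\pm zx_k).
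\]
The left parts partition $[1,i]$, so $\prod_{a\leq i}(1+zy_a^G)\equiv\prod_{k\leq i}(1+zx_k)$. By the claim, the two sides of \eqref{eq:E} agree after pairing with any $G$, so they are equal.

For \eqref{eq:H}, choose $n>i$ such that all leaves beyond $n$ are trivial components of $G$. Then $\langle G,B_bf\rangle=0$ for $b>n$, and
\[
\prod_{i<b\leq n}(1+z\bar y_b^G)\equiv\prod_{i<k\leq n}(1-zx_k)\equiv\prod_{k\leq i}(1-zx_k)^{-1}.
\]
The last congruence holds because $\prod_{k\leq n}(1-zx_k)\equiv1$ by \eqref{eq:sym}. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
Apply \eqref{eq:E} and \eqref{eq:H} to $\fP_F$ and take the coefficient of $z^r$. This gives the two formulas with strict inequalities. Replacing $z$ by $-z$ and inverting gives
\begin{align*}
(1-zL_i)^{-1}\cdots(1-zL_1)^{-1}&=\prod_{k\leq i}(1-zx_k)^{-1},\\
(1-zB_{i+1})^{-1}(1-zB_{i+2})^{-1}\cdots&=\prod_{k\leq i}(1+zx_k).
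\end{align*}
The infinite products cause no difficulty, because only finitely many chains of length at most $r$ start at $F$. The coefficients of $z^r$ now give the two formulas with weak inequalities.
\end{proof}

\end{document}
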